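# Heat conduction beyond the one-third law in a harmonic chain with three dimensional vibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the deterministic chain of Liu and Li, whose atoms move in three dimensions and are joined by harmonic springs of natural length $a$. Let $\beta$ and $\gamma$ be the upper divergence exponents of its Green–Kubo heat conductivity and longitudinal viscosity. For every lattice constant, temperature and positive tension, we prove that $\beta\ge(3-\delta)/(7-\delta)$, where $\delta=\max(\beta,\gamma)$. Hence $\delta\ge4-\sqrt{13}\approx0.394$, which excludes the one-third universality class of generic 1D chains. If the cusp of the potential at zero bond length is rounded, however slightly, we prove that the conductivity itself is not $O(t^{1/3})$ on the time scale $t$. No noise, ergodicity or mode-coupling approximation is used.

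**Keywords:** heat conduction; harmonic chain; 3D vibration; Green–Kubo formula; angular momentum

## 1. Introduction

One dimensional systems that conserve momentum are expected to violate the Fourier law, with a conductivity that grows with length as $N^\beta$ [2]. The value of $\beta$ is a basic question, since very little about it has been derived from Hamilton's equations. It is also a practical one, since it governs the heat carried by a long nanowire or polymer.

For generic chains with longitudinal motion only, hydrodynamic theories predict that both the conductivity and the viscosity diverge with exponent $1/3$ [3,4]. Rigorous results are weaker. The bound of Prosen and Campbell [5] concerns the convective part of the energy current, which has to be subtracted [3]. Power-law bounds are available for certain chains with added noise [6]. For deterministic systems, almost conserved quadratic quantities bound diffusion constants from below [7]. Doyon [8] obtained superdiffusive exponents in this way, assuming clustering of dynamical three-point functions.

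When transverse motion is allowed, even the predictions disagree. Wang and Li [9] found $1/3$, along with other regimes. The value $1/3$ has also been proposed for nanotubes [10] and for stretched molecular chains [11]. Santhosh and Kumar [12] obtained $1/2$ from self-consistent perturbation theory. Barreto, Carusela and Monastra [13] found that the heat mode couples to both kinds of sound, and their high-temperature simulations are closer to the one-third class. For the simplest such chain, Liu and Li [1] observed numerically that conduction is anomalous, with finite-size exponents depending on $a/\sqrt T$.

In this paper we prove that conduction in the chain of Ref. [1] is anomalous at arbitrarily long times, for every value of $a/\sqrt T$. We also prove that transport is strictly more singular than in the one-third class.

We use an almost conserved quantity as a test function, an idea that goes back to Mazur [14] and to Refs. [6–8,15]. Two further steps are needed. Conservation of angular momentum turns the decay of long transverse waves into a three-wave process, which gives the exponent $1/3$. We then show that the three waves separate before they can act coherently, which takes us beyond $1/3$.

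## 2. Model and main results

Let $\mathbf r_i\in\mathbb R^3$ be the bond from atom $i$ to atom $i+1$, with $i$ taken modulo $N$. The Hamiltonian and equations of motion are

$$H=\sum_i\Big[\tfrac12|\mathbf p_i|^2+V(\mathbf r_i)\Big],\qquad \dot{\mathbf r}_i=\mathbf p_{i+1}-\mathbf p_i,\qquad \dot{\mathbf p}_i=\mathbf F_i-\mathbf F_{i-1},$$

where

$$\mathbf F=\frac{\partial V}{\partial\mathbf r}=\mu(|\mathbf r|)\,\mathbf r,\qquad \mu(\rho)=1-\frac a{\max(\rho,b)}.\tag{1}$$

For $b=0$ we have $V=(|\mathbf r|-a)^2/2$, the model of Ref. [1]. Taking $b>0$ rounds the cusp where two atoms coincide and changes nothing for $|\mathbf r|\ge b$.

In equilibrium at temperature $T$ and tension $\tau>0$, the sites are independent, with density proportional to

$$\exp\{-[\tfrac12|\mathbf p|^2+V(\mathbf r)-\tau r^x]/T\}.$$

This measure is stationary. The mean spacing $\ell=\mathbb E\,r^x$ increases from $0$ to $\infty$ with $\tau$, so the spacing $\ell=a$ is included.

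Put $\mathbf s_i=\mathbf r_i-\ell\hat{\mathbf x}$ and $\mathbf f_i=\mathbf F_i-\tau\hat{\mathbf x}$. Let $h_i$ be $\frac12|\mathbf p_i|^2+V(\mathbf r_i)-\tau r_i^x$ minus its mean. Then $\dot h_i=J_{i-1}-J_i$, where $J_i=-\mathbf f_i\cdot\mathbf p_{i+1}$ is the heat current. Let $\pi_i$ be the orthogonal projection of $f_i^x$ on the span of $s_i^x$ and $h_i$. The subtracted stresses are

$$g_i^x=f_i^x-\pi_i,\qquad g_i^y=f_i^y-c^2s_i^y,\qquad c^2=\tau/\ell .$$

We write $J$, $G^x$, $G^y$ for the sums of $J_i$, $g_i^x$, $g_i^y$ over the ring.

Let $\langle\Phi,\Psi\rangle=N^{-1}\mathrm{Cov}(\Phi,\Psi)$, with seminorm $\|\cdot\|$. The generator $\mathcal L$ of the dynamics is skew-adjoint. The slow part of an observable is measured by

$$\|\Phi\|_\lambda=\|\lambda(\lambda-\mathcal L)^{-1}\Phi\|.$$

For real $\Phi$ this gives $\|\Phi\|_\lambda^2=\lambda\int_0^\infty e^{-\lambda t}\langle\Phi(t),\Phi\rangle\,dt$. By the spectral theorem, $\|\Phi\|_\lambda$ increases with $\lambda$, $\|\Phi\|_\lambda/\lambda$ decreases, and

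$$\|\Phi\|_\lambda\le\|\Phi\|,\qquad\|\mathcal L\Phi\|_\lambda\le\lambda\|\Phi\|,\qquad \|\mathcal L\Phi\|_\lambda\le\|\mathcal L\Phi+\Psi\|_\lambda\ \text{ if }\mathcal L\Psi=0.\tag{2}$$

The Green–Kubo conductivity and longitudinal viscosity on the time scale $1/\lambda$ are

$$\kappa(\lambda)=\lim_{N\to\infty}\frac{\|J\|_\lambda^2}{\lambda T^2},\qquad \zeta(\lambda)=\lim_{N\to\infty}\frac{\|G^x\|_\lambda^2}{\lambda T}.$$

The limits exist by Lemma 1 below. Their exponents, both at most $1$, are

$$\beta=\limsup_{\lambda\to0}\frac{\log\kappa(\lambda)}{\log(1/\lambda)},\qquad \gamma=\limsup_{\lambda\to0}\frac{\log\zeta(\lambda)}{\log(1/\lambda)}.$$

**Theorem 1.** *Let $a,T,\tau>0$ and $b\ge0$. Then $\kappa(\lambda)\ge C^{-1}\lambda^{-1/3}$ for small $\lambda$, and*

$$\beta\ge\frac{3-\delta}{7-\delta},\qquad\delta=\max(\beta,\gamma).\tag{3}$$

*In particular $\delta\ge4-\sqrt{13}$, and $\beta>1/3$ whenever $\gamma<1$.*

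Thus any power-law decay of the stress autocorrelation forces $\beta>1/3$. For rounded springs, the one-third law can be excluded without any information on the stress.

**Theorem 2.** *Let $a,T,\tau,b>0$. Then $\limsup_{\lambda\to0}\lambda^{1/3}\kappa(\lambda)=\infty$.*

In all estimates $N\to\infty$ is taken first, as an upper limit if necessary. The number $\varepsilon>0$ is arbitrarily small and may change from line to line. Constants may depend on the parameters and on auxiliary exponents, but not on length or time scales.

We write $|X|_q$ for the $L^q$ norm and $\mathbb E_n$ for conditioning on the initial data at sites $|i|\le n$. A *local field* $X_i$ is the family of translates of a polynomial in finitely many $\mathbf r_j,\mathbf p_j,\mathbf F_j,V(\mathbf r_j)$. A field is *even* or *odd* according to its sign under the reflection $y\to-y$.

**Lemma 1.** *Let two equilibrium chains, possibly of different lengths, agree initially on $|i|\le n$. For every local field and every $m,q<\infty$,*

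$$|X_0(t)-X_0'(t)|_q\le Cn^{-m}\qquad\text{for }|t|\le n^{1-\varepsilon}.$$

*If $b>0$, this holds for $|t|\le n/v_0$ with a constant $v_0$. The same bounds hold for $X_0(t)-\mathbb E_nX_0(t)$.*

The proof is in the Appendix. We also need the two sound velocities to differ.

**Lemma 2.** *We have $\pi=c_\parallel^2s^x+\mathrm{const}\cdot h$ with $c_\parallel>c$.*

*Proof.* Integration by parts gives $\mathbb E f^xs^x=T$ and $\mathbb E f^xh=0$. The coefficient of $s^x$ in $\pi$ is therefore $c_\parallel^2=\mathbb E\pi^2/T$. By Cauchy–Schwarz it is at least $T/\mathrm{Var}\,r^x$.

Let $m_k(\rho)=\mathbb E[(r^x)^k\mid|\mathbf r|=\rho]$ and $z=\tau\rho/T$. Angular integration gives $m_1=\rho(\coth z-1/z)$ and $m_2=\rho^2-2Tm_1/\tau$. The ratio $m_2/m_1$ increases strictly, because

$$(\coth z-1/z)/z=\sum_{n\ge1}2/(z^2+n^2\pi^2)$$

decreases. The function $\mu$ is nondecreasing and not constant. Chebyshev's covariance inequality, with weight $m_1$, gives

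$$\mathbb E m_1\;\mathbb E[\mu m_2]>\mathbb E[\mu m_1]\;\mathbb E m_2 .$$

This reads $\ell(T+\ell\tau)>\tau\,\mathbb E(r^x)^2$, that is, $T/\mathrm{Var}\,r^x>\tau/\ell$. ∎

We use five of the hydrodynamic *modes* of Ref. [13]:

$$h,\qquad\psi^\pm=\pi\mp c_\parallel p^x,\qquad\phi^\pm=c^2s^y\mp cp^y .$$

Their velocities $0,\pm c_\parallel,\pm c$ are distinct. The first three modes are even and the last two are odd.

Put $\nabla X_i=X_{i+1}-X_i$ and $\partial X_i=(X_{i+1}-X_{i-1})/2$. By the equations of motion, a mode $X$ with velocity $v$ satisfies exactly

$$\mathcal LX=-v\,\partial X+\nabla g .\tag{4}$$

Here the *residual field* $g$ has the parity of $X$. It is a linear combination of translates of $g^x$, $g^y$, $J_i$ and gradients of modes.

## 3. Heat conductivity versus time scale and viscosity

We begin with a static estimate. Let $X,Y,Z$ be centered, translation-covariant fields, one even and two odd. For a translation-invariant kernel $K$, put

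$$\mathcal T(K;X,Y,Z)=\sum_{l,j,n}K(l,j,n):\!X_lY_jZ_n\!:\,,\qquad |K|^2=\sum_{l,n}|K(l,0,n)|^2 .$$

The colons mean that the product of the two odd factors is centered. By stationarity, $\mathcal L$ acts on these cubic forms by the Leibniz rule.

Call a field *quasi-local on scale $M$* if its moments are bounded and $|X_0-\mathbb E_nX_0|_q\le Cn^{-m}$ for $n\ge M^{1+\varepsilon}$, for all $\varepsilon,m,q$.

**Lemma 3.** *Let $B=|X_0|_{q_1}|Y_0|_{q_2}|Z_0|_{q_3}$, where $\sum_k1/q_k=1/2$. If the fields depend only on sites within distance $n\ge1$, then $\|\mathcal T\|\le Cn^{3/2}B|K|$. If they are quasi-local on scale $M$, then $\|\mathcal T\|\le C(M^{3/2+\varepsilon}B+M^{-m})|K|$ for every $m$.*

*Proof.* Cut the ring into arcs of length between $2n+1$ and $4n+2$, using a single arc if the ring is shorter. Split $\mathcal T$ according to the three arcs containing its indices. By Hölder and Cauchy–Schwarz, each piece has $L^2$ norm at most $Cn^{3/2}B$ times the $\ell^2$ norm of its part of $K$.

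Group the three arcs into clusters of adjacent arcs. If there are several clusters, each carries an independent centered factor, by parity and by the centering of the odd pair. Two pieces are therefore uncorrelated unless every cluster of each touches an arc of the other. Each piece is thus correlated with boundedly many others, which proves the first bound.

For the second, replace each field by its conditional expectation within distance $n=2^kM^{1+\varepsilon}$. Apply the first bound at $k=0$ and to the differences between successive $k$, and sum. ∎

We now construct the almost conserved quantity.

**Lemma 4.** *For every large $L$ there is an observable $Q$, with $W=\mathcal LQ$, such that*

$$|\langle J,Q\rangle|\ge C^{-1}L^{-1},\qquad\|Q\|\le CL^{-1/2},\qquad\|W\|\le CL^{-2}.\tag{5}$$

*Moreover $\|G^y\|_\lambda^2\le C\lambda$.*

*Proof.* Fix a smooth, even, nonnegative bump $\chi$. Let $\chi_n\propto\chi(n/L)$ with $\sum_n\chi_n=1$, and put $\bar X_i=\sum_j\chi_{j-i}X_j$. Define

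$$Q_0=\sum_i\bar s_i^y(\bar p_i^y+\bar p_{i+1}^y),\qquad D_i=\bar s_{i-1}^y-\bar s_{i+1}^y .$$

The terms quadratic in $\bar p$ or in $\bar s$ telescope in $\mathcal LQ_0$, leaving $\mathcal LQ_0=\sum_iD_i\bar g_i^y$.

Write $\mathbf u\wedge\mathbf w=u^xw^y-u^yw^x$. The force is central, so $\mathbf r\wedge\mathbf F=0$. This is the identity $\ell g^y=-\mathbf s\wedge\mathbf f$. Define displacements near site $i$ by $\mathbf u_{j+1}-\mathbf u_j=\mathbf s_j$, so that

$$\mathbf u_j-\bar{\mathbf u}_i=\sum_l\Big(1_{l<j}-\sum_{n>l}\chi_{n-i}\Big)\mathbf s_l .\tag{6}$$

Introduce a local angular momentum and a torque,

$$A_i=\sum_j\chi_{j-i}(\mathbf u_j-\bar{\mathbf u}_i)\wedge\mathbf p_j,\qquad R_i=\sum_j(\nabla\chi)_{j-i}(\mathbf u_{j+1}-\bar{\mathbf u}_i)\wedge\mathbf f_j .$$

Since $\sum_j\chi_{j-i}(\mathbf p_j-\bar{\mathbf p}_i)\wedge\mathbf p_j=0$, summation by parts gives

$$\mathcal LA_i=\ell\,\bar g_i^y-R_i .\tag{7}$$

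We take $Q=Q_0-\ell^{-1}\sum_iD_iA_i$. Then

$$W=\ell^{-1}\sum_i\big(D_iR_i-A_i\,\mathcal LD_i\big).\tag{8}$$

All kernels have range $O(L)$. Their entries are $O(L^{-1})$ for $Q_0$, $O(L^{-2})$ for $\sum_iD_iA_i$, and $O(L^{-3})$ for $W$. Centering the odd pairs in the last two produces linear terms with coefficients $O(L^{-1})$ and $O(L^{-2})$ respectively. Independence and Lemma 3 give the two norm bounds in (5).

Next, $\mathbb E f^ys^y=\mathbb E(p^y)^2=T$ gives

$$\langle J,Q_0\rangle=-T^2\sum_n\chi_n(\chi_n+\chi_{n+1}),$$

which is of order $1/L$. A monomial of $\sum_iD_iA_i$ correlates with $J_0$ only if its momentum is at site $1$ and both stretches are at site $0$. The correction to the overlap is therefore $O(L^{-2})$.

Finally, (7) gives $\ell G^y=\mathcal L\sum_iA_i+\sum_iR_i$. These two quadratic sums have squared norms $O(L)$ and $O(1/L)$. Take $L=1/\lambda$ and use (2). ∎

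By Cauchy–Schwarz,

$$|\langle J,Q\rangle|^2\le\|J\|_\lambda^2\big(\|Q\|^2+\lambda^{-2}\|W\|^2\big).$$

The choice $L=\lambda^{-2/3}$ proves $\kappa(\lambda)\ge C^{-1}\lambda^{-1/3}$.

To go further we use the fact that only the slow part of $W$ matters. Suppose $\|J\|_\omega\le C\omega^\varrho$ for all $\omega>0$, where $0<\varrho<1$. Frequencies below $\lambda$ contribute at most $C\|J\|_\lambda\|Q\|$ to $\langle J,Q\rangle$. The spectral band between $\omega/2$ and $\omega$ contributes at most $C\|J\|_\omega\|W\|_\omega/\omega$. Summing over dyadic bands gives, for $\lambda\le\omega_1$,

$$L^{-1}\le C\Big(\lambda^\varrho L^{-1/2}+\lambda^{\varrho-1}\|W\|_{\omega_1}+\omega_1^{\varrho-1}L^{-2}\Big).\tag{9}$$

We also record the structure of (8). Centering the odd pairs produces multiples of $\sum s^x$, which is conserved, and of $\sum f^x$. By (6), the coefficient of $\sum f^x$ is proportional to

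$$\sum_j(\chi_{j+1}-\chi_j)(\chi_{j+1}+\chi_j-\mathrm{const})=0.$$

So $W$ is a conserved quantity plus four cubic forms. In each form the factors at $l$ and $j$ come from the wedge product, and hence have opposite parity. At most one factor is a component of $\mathbf f$. Apart from the jump across $l=j$ in (6), the kernels have $k$-th differences $O(L^{-3-k})$.

For $0<\theta<1$, call a centered local field $g$ *$\theta$-fast* if $\|\sum_ig_i\|_\lambda^2\le C\lambda^\theta$. This condition concerns zero wave number only. The next lemma extends it to long waves. Put

$$\check g=(1-M\mathcal L)^{-1}g=\int_0^\infty e^{-t}g(Mt)\,dt,\qquad S=(1-M\nabla)^{-1}.$$

The operator $S$ averages over space with weights $M^n/(1+M)^{n+1}$, $n\ge0$. By Lemma 1, $\check g$ and $S\check g$ are quasi-local on scale $M$.

**Lemma 5.** *If $g$ is $\theta$-fast, then $|S\check g_0|_2^2\le CM^{-1-\theta+\varepsilon}$.*

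*Proof.* Let $\lambda=1/M$ and

$$\Sigma_\lambda(k)=\Big\|\sum_je^{ikj}g_j\Big\|_\lambda^2=\sum_j\cos(kj)\,\mathrm{Cov}(\check g_j,\check g_0),\qquad m(\lambda)=\sup_{|k|\le\lambda}\Sigma_\lambda(k).$$

The function $\Sigma_\lambda$ is uniformly bounded, and $\Sigma_\lambda(0)\le C\lambda^\theta$.

Take $n=M^{1+\varepsilon/4}$ and $|k|\le\lambda^{1+\varepsilon}$. By quasi-locality, we may insert a smooth cutoff $\xi(j/n)$, equal to $1$ near zero, in the sum for $\Sigma_\lambda(k)-\Sigma_\lambda(0)$. The error is smaller than any power of $\lambda$. The Fourier transform of $(\cos kj-1)\xi(j/n)$ at $k'$ is at most $C_pk^2n^3(1+n|k'|)^{-p}$ for every $p$. In Parseval's formula the region $|k'|>\lambda$ is thus negligible, and

$$m(\lambda^{1+\varepsilon})\le C\lambda^\theta+C\lambda^{3\varepsilon/2}m(\lambda).$$

A bound $m(\lambda)\le C\lambda^\vartheta$ therefore implies the same bound with exponent $\min(\theta,\vartheta+3\varepsilon/2)/(1+\varepsilon)$. Starting at $\vartheta=0$, we reach $\theta/(1+\varepsilon)$ in finitely many steps. By monotonicity in $\lambda$,

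$$\Sigma_\lambda(k)\le C(\lambda+|k|)^{\theta-\varepsilon}.$$

Integrating against the squared symbol of $S$, which is at most $C/(1+M^2k^2)$, proves the lemma. ∎

Say that $K$ has *size $\eta$ on scale $M$* if $|\nabla^\alpha K|\le C_\alpha\eta M^{-|\alpha|}$ for every multi-index $\alpha$.

**Lemma 6.** *Let $K$ have size $\eta$ on scale $M$.*

*(i) If one factor is $\theta$-fast and the other two are modes, then $\|\mathcal T\|_{1/M}\le C\eta M^{-\theta/2+\varepsilon}$.*

*(ii) Suppose that all residual fields are $\theta$-fast. Let the factors be three modes with velocities $v_1\ne v_2$ and $v_3$, and let $K$ vanish for $|l-j|>2M$. Then, with $U=M^{1+\theta/2}$, we have $\|\mathcal T\|_{1/U}\le C\eta M^{-\theta/4+\varepsilon}$.*

*Proof.* (i) Let the factors be $g,Y,Z$, and write $\mathcal LY=\nabla Y'$, $\mathcal LZ=\nabla Z'$ with $Y',Z'$ centered and local. Then

$$\mathcal T(K;g,Y,Z)=(1-M\mathcal L)\mathcal T(K;\check g,Y,Z)+M\mathcal T(K;\check g,\nabla Y',Z)+M\mathcal T(K;\check g,Y,\nabla Z').$$

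Moving a gradient onto $K$ cancels the factor $M$. By (2), it suffices to bound the static norm of a form with a kernel of size $\eta$, one factor $\check g$ and two local factors.

Write each factor as $(1-M\nabla)S$ applied to itself, and move $1-M\nabla$ onto the kernel. The size remains $\eta$. By Rosenthal's inequality and stationarity, each averaged factor is $O(M^{-1/2})$ in every $L^q$. Interpolation with Lemma 5 gives $|S\check g_0|_q\le CM^{-1/2-\theta/2+\varepsilon}$ for $q$ slightly above $2$. Lemma 3 now gives (i).

(ii) Let $\mathcal D=v_1\partial_l+v_2\partial_j+v_3\partial_n$. Its symbol is $i\Omega$, where $\Omega=\sum_\alpha v_\alpha\sin k_\alpha$ and $k_1+k_2+k_3=0$. Define $K_1$ by $(\mathcal D+1/U)K_1=K$.

In a fixed neighborhood of zero, $\partial\Omega/\partial k_1$ at fixed $k_3$ is bounded away from zero, since $v_1\ne v_2$. There

$$\int\frac{dk_1}{\Omega^2+U^{-2}}\le CU.$$

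The support condition and Cauchy–Schwarz give

$$\sup_{k_1}|\hat K(k_1,k_3)|^2\le CM\int|\hat K(k_1,k_3)|^2dk_1.$$

Outside the neighborhood, the $L^2$ norm of $\hat K$ is $O(\eta M^{-m})$ for every $m$. The same statements apply to the differences of $K$. Hence $K_1$ has size $\eta\sqrt{UM}$ on scale $M$.

By (4),

$$\mathcal T(K)=(\mathcal L+1/U)\mathcal T(K_1)+\mathcal R .$$

Here $\mathcal R$ is a sum of three forms, each with one residual factor and a kernel that is a first difference of $K_1$. Using (2) and part (i),

$$\|\mathcal T(K)\|_{1/U}\le C\eta\Big(\sqrt{M/U}+M^{-\theta/2+\varepsilon}\sqrt{U/M}\Big).$$

This is the stated bound. ∎

*Proof of Theorem 1.* We already know that $\beta\ge1/3$, which is (3) when $\delta=1$. Let $\delta<1$ and take $0<\theta<1-\delta$. Then $J_i$ and $g^x$ are $\theta$-fast by definition, and $g^y$ is $\theta$-fast by Lemma 4. Gradients sum to zero, so all residual fields are $\theta$-fast.

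Split the kernels of $W$ by a smooth dyadic partition of unity in $l-j$. The piece with $|l-j|\sim M$, where $1\le M\le CL$, has size $L^{-2}(M/L)^{1/2}$ on scale $M$. The jump belongs to the pieces with bounded $M$.

Expand the factors in modes and residual fields. A term with a residual factor is covered by Lemma 6(i). In every other term, the modes at $l$ and $j$ have opposite parity, so their velocities differ by Lemma 2 and Lemma 6(ii) applies. The conserved part can be dropped by (2). With $\omega_1=L^{-1-\theta/2}$ we obtain

$$\|W\|_{\omega_1}\le C\sum_ML^{-2}(M/L)^{1/2}M^{-\theta/4+\varepsilon}\le CL^{-2-\theta/4+\varepsilon}.\tag{10}$$

Choose $\theta/2\le\varrho<(1-\beta)/2$ and $\lambda=L^{-3/2-\theta/4}$ in (9). The last term is at most $CL^{-1-\theta^2/4}$, and the first two are at most $C\lambda^\varrho L^{-1/2+\varepsilon}$. Letting $L\to\infty$ forces $\varrho\,(3/2+\theta/4)\le1/2$.

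Now let $\varrho\to(1-\beta)/2$ and $\theta\to1-\delta$. We get $(1-\beta)(7-\delta)\le4$, which is (3). Since $\beta\le\delta$, it follows that $\delta^2-8\delta+3\le0$, and hence $\delta\ge4-\sqrt{13}$. If $\gamma<1$, then either $\beta=1$ or the right side of (3) exceeds $1/3$. ∎

## 4. Anomalous energy diffusion

The spreading of heat in the infinite chain is measured by $\sigma^2(t)=\sum_ii^2\,\mathbb E[h_i(t)h_0]$. The conservation law gives $d^2\sigma^2/dt^2=2\langle J(t),J\rangle$ [16], and so

$$\lambda^2\int_0^\infty e^{-\lambda t}\sigma^2(t)\,dt=2T^2\kappa(\lambda).$$

The upper growth exponent of $\sigma^2$ is therefore at least $1+\beta$. Theorem 2 likewise implies

$$\limsup_{t\to\infty}t^{-4/3}\sigma^2(t)=\infty\qquad(b>0).$$

We now prove Theorem 2, so $b>0$ throughout this section. The difficulty is that $g^x$ need not be fast: unknown conservation laws could alter the longitudinal waves. We replace knowledge of their velocities by a weaker property, namely that their future can be predicted linearly from a short time interval.

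For a real $w\in C_c^\infty(\mathbb R)$ and real $x$, put

$$\tilde X_x=L^{-1/2}\sum_jw\big((j-x)/L\big)X_j .$$

For centered local fields these averages are bounded in every $L^q$. We abbreviate $s=s^x$.

**Lemma 7.** *There is a sequence $L\to\infty$ with the following property. For every $w$, $t$ and $\varepsilon>0$, there are finitely many numbers $\alpha_k,x_k,t_k$ with $|t_k|\le1$ such that, along the sequence,*

$$\limsup\Big|\tilde s_0(tL)-\sum_k\alpha_k\tilde s_{x_kL}(t_kL)\Big|_2\le\varepsilon.$$

*Proof.* Let $\mathcal C^L(k,t)=\sum_je^{ikj/L}\,\mathbb E[s_j(tL)s_0]$. By time reversal it is real and even in each variable. It is bounded by $m_0=\mathbb Es^2$, and $|\partial_t\mathcal C^L|\le C|k|$.

By Lemma 1, the terms with $|j|>v_0|t|L+\sqrt L$ sum to $o(1)$. We use Bernstein's inequality: an entire function of exponential type $\rho$, bounded by $B$ on the real line, has derivative bounded by $\rho B$ there. It gives equicontinuity in $k$, up to $o(1)$.

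The set $\Lambda_0$ of locally uniform limit points as $L\to\infty$ is therefore nonempty and compact. It is invariant under the rescalings $\mathcal C(k,t)\mapsto\mathcal C(k/R,Rt)$. Each $\mathcal C\in\Lambda_0$ is entire of type at most $v_0|t|$ in $k$, and

$$\mathcal C(k,t)=\int e^{i\omega t}\nu_k(d\omega)$$

with $\nu_k$ a positive measure of mass $m_0$.

We construct nested, nonempty, compact, invariant sets $\Lambda_n$ on which

$$\int\omega^{2n}\nu_k(d\omega)=m_nk^{2n},\qquad m_n\le m_0v_0^{2n},\tag{11}$$

with $m_n$ constant on $\Lambda_n$. We use a consequence of the Paley–Wiener–Schwartz theorem. If entire functions of types tending to $\rho$ converge pointwise on $\mathbb R$ under a common polynomial bound, the limit is entire of type at most $\rho$. It is a polynomial if $\rho=0$.

Given $\mathcal C\in\Lambda_n$, put

$$\mathcal C_n(k,t)=k^{-2n}\int\omega^{2n}\cos(\omega t)\,\nu_k(d\omega).$$

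Applying the preceding fact to difference quotients in $t$ shows that $k^{2n}\mathcal C_n$ has type at most $v_0|t|$. Since $|\mathcal C_n|\le m_n$, the function $\mathcal C_n$ extends across $k=0$ with the same type. It is even in $k$, so Bernstein's inequality gives

$$|\mathcal C_n(k,t)-\mathcal C_n(0,t)|\le\tfrac12m_n(v_0kt)^2 .\tag{12}$$

In particular $\mathcal C_n(0,\cdot)$ is the Fourier transform of a positive measure $\nu$ of mass $m_n$.

Choose $R\to\infty$ so that the rescalings of $\mathcal C$ converge to some $\mathcal C'\in\Lambda_n$. The spectral measures converge weakly and their $2n$-th moments agree. Hence $\mathcal C_n(1/R,Rt)\to\mathcal C_n'(1,t)$. Averaging over $0\le t\le\varepsilon$ and using (12) gives

$$\Big|\nu(\{0\})-\varepsilon^{-1}\int_0^\varepsilon\mathcal C_n'(1,t)\,dt\Big|\le C\varepsilon^2.$$

As $\varepsilon\to0$ we find $\nu(\{0\})=m_n$, so $\mathcal C_n(0,t)\equiv m_n$.

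Dividing (12) by $t^2$ and letting $t\to0$ now gives $\int\omega^{2n+2}\nu_k\le v_0^2m_nk^{2n+2}$. This moment is a limit of difference quotients whose types tend to zero, so it is a polynomial in $k$. By the bound, it equals $m_{n+1}(\mathcal C)k^{2n+2}$. The coefficient is lower semicontinuous and invariant under rescaling. We let $\Lambda_{n+1}$ be its set of minimizers in $\Lambda_n$, which completes the induction.

Choose $\mathcal C\in\bigcap_n\Lambda_n$ and a sequence along which $\mathcal C^L\to\mathcal C$. By (11), $\nu_k$ is supported in $|\omega|\le v_0|k|$. The covariances of the $\tilde s_{xL}(tL)$ converge to the inner products of the functions $e^{i(kx+\omega t)}$ in

$$L^2\big((2\pi)^{-1}|\hat w(k)|^2\,dk\,\nu_k(d\omega)\big).$$

Those with $|t|\le1$ span a dense subspace. Indeed, if $\Phi$ is orthogonal to all of them, then for almost every $k$ the integral $\int\Phi(k,\omega)e^{-i\omega t}\nu_k(d\omega)$ vanishes for $|t|\le1$. It is entire in $t$, so $\Phi=0$. ∎

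*Proof of Theorem 2.* We work along the sequence of Lemma 7, with $\omega_1=L^{-5/4}$. Write $\Phi\approx0$ if $\|\Phi-\Psi\|_{\omega_1}\to0$ for some conserved quantities $\Psi$. We claim that $L^2W\approx0$.

For a translation-invariant kernel $K$ on $\mathbb R^3$, let $\mathcal T_L(K)$ be the form with lattice kernel $L^{-1}K(\cdot/L)$. Up to conserved and vanishing terms, $L^2W$ is a sum of such forms. Their kernels are piecewise smooth, have bounded range, and are given by the continuum version of (8). By Lemma 3 we may approximate kernels in $L^2$.

The odd residual fields are $\theta$-fast for every $\theta<1$, by Lemma 4. Lemma 6(i) therefore lets us replace $f^y$ by $c^2s^y$. Every remaining form has one factor $X\in\{s^x,p^x,f^x\}$, which we place first, and two factors $Y,Z\in\{\phi^+,\phi^-\}$ with velocities $v_2,v_3$.

Let $K$ be smooth, and let $(X,X')$ be $(s^x,p^x)$ or $(p^x,f^x)$. By (2), $L\,\mathcal L\mathcal T_L(K;X,Y,Z)\approx0$. Expanding this derivative with (4) and Lemma 6(i) gives

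$$\mathcal T_L(\partial_1K;X',Y,Z)\approx\mathcal T_L\big((v_2\partial_2+v_3\partial_3)K;X,Y,Z\big).\tag{13}$$

The kernels $\partial_1K$ are dense in $L^2$. There are two cases.

*Equal velocities.* If $v_2=v_3=v$, translation invariance gives $(\partial_2+\partial_3)K=-\partial_1K$. By (13) we may substitute $p^x=-vs^x$ and $f^x=v^2s^x$. The transverse components of velocity $v$ obey the same relations.

Substitute $\mathbf p=-v\mathbf s$ and $\mathbf f=v^2\mathbf s$ in the continuum version of (8). With primes denoting space derivatives, $\mathcal LD$ becomes $-vD'$, and

$$A'=R/v+v\,\bar{\mathbf s}\wedge\bar{\mathbf s}=R/v .$$

Hence $\int(DR-A\,\mathcal LD)=\int D(R-vA')=0$. This holds for arbitrary functions in the three slots, so the equal-velocity kernels cancel.

*Opposite velocities.* By (13) we may reduce to $X=s$. By density of sums of product kernels, it suffices to treat

$$\mathcal T=L^{-1/2}\sum_i\Pi_i,\qquad\Pi_i=\tilde s_i\,\tilde\phi_i^+\tilde\phi_i^-,$$

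where each factor has its own test function $w$. Centering the odd pair only changes $\mathcal T$ by a conserved quantity.

For fixed $t$ we have

$$\tilde\phi_0^\pm(tL)-\tilde\phi^\pm_{\mp ctL}(0)\to0\quad\text{in every }L^q.\tag{14}$$

To see this, integrate (4) along the characteristic. Up to $o(1)$, the difference is $L^{-1}$ times a time integral of averages $\tilde g$ of an odd residual field. Write $g=(1-L\mathcal L)\check g$ and integrate by parts in time. Only averages of $\check g$ remain, and they vanish in $L^2$ by Lemma 5. Interpolation gives (14).

Lemma 1 and (14) now yield $\langle\mathcal T(tL),\mathcal T\rangle=\mathbb E[\tilde s_0(tL)P]+o(1)$, where

$$P=\tilde\phi^+_{-ctL}\,\tilde\phi^-_{ctL}\;L^{-1}\sum_{|i|\le C(1+t)L}(\Pi_i-\mathbb E\Pi_i).$$

For fixed $t$, $P$ is bounded in $L^2$.

Consider $\mathbb E[\tilde s_x(t'L)P]$ with $|t'|\le1$. Up to a vanishing error, $\tilde s_x(t'L)$ is an even function of the initial data in an interval of length $CL$. The same is true of each $\Pi_i$. If $t$ exceeds a constant $t_*$, two such intervals cannot connect the two odd factors, which are a distance $2ctL$ apart. Reflecting the connected set of sites that contains one odd factor preserves the measure and changes the sign of the integrand. Thus $\mathbb E[\tilde s_x(t'L)P]\to0$, uniformly in $x$.

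By Lemma 7, $\langle\mathcal T(tL),\mathcal T\rangle\to0$ for every $t>t_*$. Dominated convergence gives

$$\limsup\|\mathcal T\|_{\omega_1}^2\le\limsup\|\mathcal T\|_{\varepsilon/L}^2\le C\varepsilon t_*$$

for every $\varepsilon$. This proves the claim, and (2) gives $\|W\|_{\omega_1}=o(L^{-2})$.

Suppose finally that $\kappa(\lambda)=O(\lambda^{-1/3})$. Then (9) applies with $\varrho=1/3$. Taking $\lambda=\eta L^{-3/2}$ and multiplying by $L$, we get

$$1\le C\eta^{1/3}+C\eta^{-2/3}o(1)+CL^{-1/6},$$

with $C$ independent of $\eta$. This is impossible for small $\eta$. ∎

## 5. Conclusions and discussions

We have proved that the stretched chain with 3D harmonic springs conducts heat anomalously at every lattice constant and temperature. Its conductivity and viscosity cannot both have exponent $1/3$, since at least one of the exponents is $4-\sqrt{13}$ or larger. For springs with a rounded cusp, the conductivity is not $O(t^{1/3})$ and the spreading of heat is not $O(t^{4/3})$. The ratio $a/\sqrt T$ enters the constants in our estimates but not the exponents.

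The results have several limitations. They concern equilibrium Green–Kubo coefficients, and we have not proved the usual identification $\lambda\sim1/N$ with a chain between thermostats. The improvements over $1/3$ hold along sequences of time scales. Theorem 2 needs a strictly linear bound on propagation, which we have only for $b>0$. We do not explain the finite-size logarithmic fit reported in Ref. [1].

Nor do we reach the predicted value $\beta=1/2$ [12]. If $\gamma\le1/2$, Eq. (3) gives $\beta\ge5/13$. Closing the gap by this method would require controlling the three-wave term $W$ up to times of order $L^2$.

## Appendix: Proof of Lemma 1

Let $d_i=|\mathbf r_i-\mathbf r_i'|+|\mathbf p_i-\mathbf p_i'|$. It suffices to take $t\ge0$. The statement about $\mathbb E_n$ follows from the others by resampling the data outside $[-n,n]$.

For $b>0$ we use the standard iteration [17]. The force is Lipschitz, so $d_i(t)\le C\int_0^t(d_{i-1}+d_i+d_{i+1})$ for $|i|\le n$. Iteration and stationarity give $|d_0(t)|_q\le C_q(Ct)^n/n!$, and similarly at neighboring sites. This is exponentially small for $n\ge v_0t$ if $v_0$ is large.

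Now let $b=0$. Sampling at time intervals $\rho$ shows that the probability that a given bond becomes shorter than $\rho$ within unit time, while its speed stays below $B$, is $O(B^3\rho^2)$. Applying this to the rounded chains and letting $b\to0$ shows that the flow exists almost surely and preserves equilibrium.

Fix $m$ and put $B=\log n$, $\Gamma=n^{m+3}$, $\Delta=n^{-\varepsilon/2}$. Divide time into steps of length $\Delta$. For each step and each window $I=[i-d,i+d]\subset[-n,n]$, where $d$ is a large constant, define a *reference motion*. It consists of the atoms of $I$ alone, started from the state of the first chain and pulled at the ends by the forces $\mp\tau\hat{\mathbf x}$. It is stationary in the variables $(\mathbf r,\mathbf p)$. Let $q$ denote its positions and $\mathcal G(t,t')=\partial q(t)/\partial p(t')$ its Green function.

With probability $1-O(n^{-m})$, the following hold in all the $O(n^2)$ windows and steps.

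1. All $|\mathbf r_j|$ and $|\mathbf p_j|$ stay below $B$ in the three motions.
2. The reference bonds stay longer than $1/\Gamma$.
3. At most $n_1$ reference bonds are initially shorter than $\sqrt\Delta$, where $n_1$ depends only on $m$ and $\varepsilon$.
4. $\iint_{t'<t}\|\mathcal G(t,t')\|\,dt\,dt'\le\Gamma$, in the matrix norm.

The first follows from Gaussian tails and stationarity, the second from sampling, and the third from independence.

For the fourth, note that $V-|\mathbf r|^2/2$ is concave. The difference $w$ of two reference motions therefore satisfies $w\cdot\ddot w\ge-4|w|^2$, and hence $d^2|w|/dt^2\ge-4|w|$. If $w(0)=0$, comparison with $\sin2t$ gives $|w(t)|\ge t|\dot w(0)|/2$ for $t\le1/2$.

So the map $p(0)\mapsto(q(t)-q(0))/t$ is injective, and the singular values of its derivative are at least $1/2$. The norm of the derivative is thus at most a constant times its Jacobian. On the set where speeds stay below $B$, the image has volume at most $CB^{6d+3}$. The momentum density is bounded, so a change of variables bounds the expectation of $\|\mathcal G(t,0)\|$ on that set by $CB^{6d+3}$. Stationarity and Markov's inequality give the fourth property.

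By property 2, the Hessian along the reference motion is $O(\Gamma)$. Integrating the equation for $\mathcal G$ twice then gives

$$\sup_t\int\|\mathcal G(t,t')\|\,dt'\le C\Gamma^2.\tag{A1}$$

Suppose that $\max_Id_j\le\Gamma^{-9}$ at the start of a step. Let $w$ be the difference of positions for any two of the three motions, with the leftmost atoms initially aligned. Let $w_0$ be the initial maximum of $|w_j|+|\dot w_j|$, and let $w_*$ be the supremum of $|w_j|$ over the window and the step.

On each side of $i$ there is a run of at least $d/(n_1+2)$ bonds that stay longer than $\sqrt\Delta/2$ in all three motions. On such bonds the force has Lipschitz constant $O(\Delta^{-1/2})$. Iterating the equation of motion gains a factor $C\Delta^{3/2}$ per site. For $d$ large, near the midpoints of the two runs we therefore have $|w_j|\le Cw_0+\Gamma^{-9}w_*$.

Let $I'$ be the interval between these midpoints. As long as both motions stay within $\Gamma^{-5}$ of the reference on $I'$, the function $1_{I'}w$ solves the linearized reference equation with a force bounded by

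$$C\Gamma(w_0+\Gamma^{-9}w_*)+C\Gamma^{-3}\max_{I'}|w_j|.$$

The first term comes from the two cuts. The second comes from the second derivative of $\mathbf F$, which is $O(\Gamma^2)$. Removing the initial data adds a force $O(\Gamma w_0)$. Duhamel's formula and (A1) give

$$\sup\max_{I'}|w_j|\le C\Gamma^3(w_0+\Gamma^{-9}w_*).\tag{A2}$$

The right side is $O(B\Gamma^{-6})$. Comparing each chain with the reference, continuity shows that the closeness assumption holds throughout the step.

Now apply (A2) to the two chains. Recovering the momenta costs a factor $C\Gamma$, so

$$\sup_{\rm step}d_i\le\Gamma^{10}\max_Id_j(\text{start})+\tfrac14\sup_{\rm step}\max_Id_j .\tag{A3}$$

This also holds when the initial difference exceeds $\Gamma^{-9}$, because $d_i\le4B$.

Let $E_k$ be the supremum of $2^{(n-|i|)/d}d_i$ over $|i|\le n$ during step $k$, with $E_0=0$. By (A3), $E_k\le16B+4\Gamma^{10}E_{k-1}$. After $O(n^{1-\varepsilon/2})$ steps we have $E_k=e^{o(n)}$, so $d_i\le2^{-n/(2d)}$ for bounded $i$.

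Finally, $|\mathbf F-\mathbf F'|\le(1+2a/|\mathbf r|)|\mathbf r-\mathbf r'|$, and $|\mathbf r_i(t)|\ge n^{-m}$ except with probability $O(n^{-3m})$. All moments of local fields are finite and $m$ is arbitrary, so Hölder's inequality proves the lemma. ∎
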